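\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb,algorithm,algorithmic}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{The Optimal Sample Size for Minimum Enclosing Ball with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Given $n$ points in $\mathbb{R}^d$, the minimum enclosing ball (MEB) with outliers problem asks for the smallest ball that misses at most $\gamma n$ of them. Ding gave a sub-linear time algorithm that relaxes the radius by a factor $1+\epsilon$ and the number of outliers by a factor $1+\delta$. Its total sample size and its running time both grow like $(1/\delta)^{2/\epsilon}$. We show that $O\big((\min\{d,1/\epsilon\}+\log\frac1\eta)/(\delta^2\gamma)\big)$ sampled points suffice for failure probability $\eta$. For $\gamma$ bounded away from $1$, this is optimal in all five parameters. Our algorithm also reduces the exponent in the running time from $2/\epsilon$ to $(1+\xi)/\epsilon$ for any fixed $\xi>0$, and we prove that an exponent of order $1/\epsilon$ is necessary under the Exponential Time Hypothesis. The method extends to one-class SVM and to $k$-center clustering with outliers. For the latter it uses $O(k\log k/(\epsilon\delta^2\gamma))$ points, which is optimal when $\epsilon$ and $\gamma$ are small.
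\end{abstract}

\section{Introduction}

Covering a point set by a simple shape of small size is a basic task in computational geometry and in the analysis of high-dimensional data. The {\em minimum enclosing ball (MEB)} problem is the simplest example, and {\em $k$-center clustering} and the {\em support vector machine (SVM)} are close relatives. In all of them a few extreme points determine the solution, so one corrupted point can ruin it.

The usual remedy is to let the solution ignore a fraction $\gamma$ of the input. This makes MEB strongly NP-hard~\cite{Shen}. For very large inputs one also wants to avoid reading most of the data. Both difficulties lead to {\em bi-criteria} $(1+\epsilon,1+\delta)$-approximations, in which the radius may exceed the optimum by a factor $1+\epsilon$ and up to $(1+\delta)\gamma n$ points may be missed.

\subsection{Our Contributions}

Ding~\cite[Theorem 3 and Corollary 2]{Ding20} showed that such an approximation can be found from a number of points that depends on neither $n$ nor $d$. His algorithm repeats a sampling procedure about $\frac{1}{1-\gamma}(3+\frac3\delta)^{2/\epsilon+1}$ times. We ask \textbf{how many points have to be read, and how much computation has to be spent on them}. Let $\kappa=\min\{d,1/\epsilon\}$, and let $\eta$ be the failure probability.

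\begin{itemize}
\item \textbf{Sample size.} It is enough to read
\[ m=O\Big(\frac{\kappa+\log(1/\eta)}{\delta^2\gamma}\Big) \]
uniformly random points (Theorem~\ref{thm-main}). If $\gamma$ is bounded away from $1$ and $(1+16\delta)\gamma\le1$, every algorithm needs this many points, even if it chooses them adaptively (Theorem~\ref{thm-lower}). For example, the bound is tight for all $\gamma\le1/17$ and all $d,\epsilon,\delta$ and $\eta\le 1/3$.
\item \textbf{Running time.} For any fixed $\xi>0$, the algorithm takes $O(m^2d)+(C/\delta)^{(1+\xi)/\epsilon}\poly(m)$ time, where $C$ depends only on $\xi$. For small $\delta$, the exponential factor is roughly the square root of the one in~\cite{Ding20}. An exponent of order $1/\epsilon$ is necessary under ETH, and under Gap-ETH it is necessary for every small constant $\delta$ (Theorem~\ref{thm-time}).
\item \textbf{Extensions.} The sample bound holds for every covering problem that has a {\em stable} algorithm (Theorem~\ref{thm-mex}). For $k$-center clustering, $\kappa$ is replaced by $k\log(2k)/\epsilon$, and the factor $\log k$ is necessary (Theorem~\ref{thm-kcenter}).
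\end{itemize}

We use two tools. The \textbf{Lifting Lemma} turns any good solution for the sample into a good solution for the input. Such a step is useful because a given solution may overfit the sample. The \textbf{Color-Coded Search} solves the problem on the sample. It runs a local search that may drop points from its core-set, and it pays only for the points that are kept.

Some questions remain open. Our lower bound on the sample size loses a factor $1-\gamma$, so we do not claim tightness as $\gamma\to1$. We determine the exponent of the running time only up to a constant factor, and our polynomial factors are larger than those of~\cite{Ding20}. We do not treat flat fitting.

\subsection{Related Work}

\textbf{Sampling with outliers.} The closest work is~\cite{Ding20} and its extended version~\cite{Ding23}. Bounds that depend on $d$ appear in~\cite{ADPR,HJLW,DYW}, and the relative approximations of~\cite{LLS} give $O((d\log\frac1\gamma+\log\frac1\eta)/(\delta^2\gamma))$. The exponential sample size of~\cite{Ding20} can already be avoided by combining core-sets with the standard sample compression argument (as used for coverage problems in~\cite{EMX}). That gives $O(\frac{1}{\epsilon\delta^2\gamma}\log\frac1{\delta\gamma})$ points for constant $\eta$. Our bound removes the logarithm from both of these estimates, and it comes with a matching lower bound. Small summaries whose solutions are post-processed have also been studied for $k$-means; see the discussion in~\cite{CK}.

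\textbf{Core-sets and running time.} The greedy core-set of size $2/\epsilon$ is due to B\u{a}doiu and Clarkson~\cite{BC03}, following~\cite{BHI}. They later reached size $\lceil1/\epsilon\rceil$ by adding and dropping points~\cite{BC08}. Enumerating these core-sets gives the exponent $1/\epsilon$, but with the number of points in the base, and on a sample this number exceeds $1/\gamma$. We obtain the base $O(1/\delta)$ by using color-coding~\cite{AYZ} to maintain a representative family in the sense of~\cite{FLPS}. Ben-David, Eiron and Simon~\cite{BES} studied the complexity of finding dense balls under a margin relaxation. Our hardness proof adapts to balls the reduction of Diakonikolas, Kane and Manurangsi~\cite{DKM} from Clique to learning halfspaces with a margin.

\textbf{Learning theory.} The two parts of Lemma~\ref{lem-stable} are the arguments of Clarkson and Shor~\cite{CS} and of Bousquet, Hanneke, Moran and Zhivotovskiy~\cite{BHMZ}. We combine them by chaining~\cite{Dud}. Zou~\cite{Zou} recently used chaining over one-sided approximations to remove the logarithms in agnostic learning of partial concept classes. His result does not imply ours. His learner need not output a ball, its error is additive, and balls with a margin $\epsilon$ form a partial class of VC dimension $\Omega(1/\epsilon^2)$ in high dimensions. Without a margin, unions of $k$ halfspaces are known to cost a factor $\log k$ in VC dimension~\cite{CMK}.

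\section{Definitions and Preliminaries}

Point sets are multisets, $[m]=\{1,\dots,m\}$, and $\B(c,r)$ is the closed ball with center $c$ and radius $r$. The MEB of a finite set $T$ has center $o(T)$ and radius $Rad(T)$. A region $A$ {\em misses} the points of its complement $\bar A$. The input is a set $P$ of $n$ points in $\mathbb{R}^d$, and $\mu$ is the uniform distribution on $P$.

\begin{definition}[Bi-criteria Approximation]
Let $\gamma,\epsilon,\delta\in(0,1)$, and let $r_{opt}$ be the smallest radius of a ball that misses at most $\gamma n$ points of $P$. A $(1+\epsilon,1+\delta)$-approximation is a ball of radius at most $(1+\epsilon)r_{opt}$ that misses at most $(1+\delta)\gamma n$ points.
\end{definition}

We assume $(1+\delta)\gamma<1$, since otherwise the problem is trivial. In statements about time, coordinates are rational and factors polynomial in their bit length are suppressed. An exact MEB can then be computed in polynomial time from the Gram matrix of the points, by convex quadratic programming.

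\subsection{Adding and Dropping Core-set Points}

We use the standard dual description of the MEB. The value $Rad(T)^2$ is the maximum variance $\mathbf{E}\|x-\mathbf{E}x\|^2$ of a distribution on $T$. The maximum is attained by a distribution with mean $o(T)$ that is supported on at most $d+1$ points of the boundary of the MEB. The next lemma is essentially from~\cite{BC03,BC08}.

\begin{lemma}\label{lem-gap}
Let $r>0$, $L=(1+\epsilon)r$ and $g(T)=1-Rad(T)^2/L^2$. Suppose that $T\ne\emptyset$ and $Rad(T)\le r$.

(a) $1\le 1/g(T)\le 1+\frac1{2\epsilon}$.

(b) If $\|p-o(T)\|\ge L$, then $g(T\cup\{p\})\le g(T)-g(T)^2/4$.

(c) If $|T|=k+1\ge2$, then $g(T\setminus\{q\})\le g(T)+1/k^2$ for some $q\in T$.
\end{lemma}
\begin{proof}
Part (a) follows from $1/(1-(1+\epsilon)^{-2})=1+1/(\epsilon(2+\epsilon))$. Let $w$ be the optimal distribution on $T$ and write $g=g(T)$. For (b), give weight $\beta=g/2$ to $p$ and weight $1-\beta$ to $w$. The variance becomes
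\[ (1-\beta)\big(Rad(T)^2+\beta\|p-o(T)\|^2\big)\ge(1-g/2)^2L^2 . \]
For (c), delete a point with weight $w_q\le1/(k+1)$ and renormalize. The mean moves by at most $Rad(T)/k$, while the support stays at distance $Rad(T)$ from $o(T)$. So the variance is at least $(1-1/k^2)Rad(T)^2$.
\qed\end{proof}

Suppose we start from one point and repeatedly insert a point at distance at least $L$ from the current center. While the radius stays at most $r$, each insertion raises $1/g$ by at least $1/4$. Hence
\begin{equation}\label{eq-N}
\text{the set contains at most } N_\epsilon=\lfloor2/\epsilon\rfloor+1 \text{ points.}
\end{equation}

\subsection{Stable Schemes}\label{sec-stable}

Until Section~\ref{sec-mex}, a {\em shape} is a ball and its {\em size} is its radius. We also allow the empty shape, of size $0$. Subsequences are identified by their positions.

\begin{definition}[Stable Scheme]\label{def-stable}
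A map $\Phi$ from finite point sequences to shapes, with $\Phi(\emptyset)=\emptyset$, is {\em $\tau$-stable} if the following hold for every $Q$. First, $\Phi(Q)$ covers $Q$. Second, $Q$ has a subsequence $T$ of at most $\tau$ entries such that $\Phi(Q')=\Phi(Q)$ whenever $T\subseteq Q'\subseteq Q$.

A {\em $\tau$-stable scheme} is a finite family $\G$ of such maps, and $\G(Q)$ denotes a smallest shape among the $\Phi(Q)$, $\Phi\in\G$. The scheme is {\em $(1+\epsilon)$-accurate} if the size of $\G(Q)$ is at most $1+\epsilon$ times that of every shape covering $Q$.
\end{definition}

For balls we need two schemes, each consisting of one map. The \textbf{exact scheme} returns the MEB. It is $(d+1)$-stable and $1$-accurate.

The \textbf{greedy scheme} starts with the set $T$ that contains the first entry of $Q$. In each of $N_\epsilon$ rounds, it finds the first entry $p$ that is farthest from $o(T)$, records the ball $\B(o(T),\|p-o(T)\|)$, and inserts $p$ into $T$. It returns the smallest recorded ball. By (\ref{eq-N}) with $r=Rad(Q)$, it is $(1+\epsilon)$-accurate (the case $r=0$ is trivial). Deleting entries that were never selected does not change the run, so it is $(N_\epsilon+1)$-stable.

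For a sequence $X=(x_1,\dots,x_m)$ and $S\subseteq[m]$, let $X_S$ consist of the points with indices in $S$.

\begin{lemma}\label{lem-stable}
Let $\Phi$ be $\tau$-stable.

(a) Let $Y$ be a sequence and $Z$ a set of at most $u$ of its positions. Form $R$ by keeping each entry of $Y$ independently with probability $p\le1/2$. Then $\Pr[\Phi(R)=\Phi(Y\setminus Z)]\ge p^\tau e^{-2pu}$. In particular, as $Z$ varies, $\Phi(Y\setminus Z)$ takes at most $p^{-\tau}e^{2pu}$ values.

(b) Fix $X$ and $S$. Draw $t$ independent uniform indices from $[m]$, where $2\tau$ divides $t$. Let $Q$ be the sequence of drawn points whose indices lie in $S$. Then $\Phi(Q)$ misses more than $am$ points of $X_S$ with probability at most $4^\tau e^{-at/2}$.
\end{lemma}
\begin{proof}
(a) Let $T$ be the subsequence given by Definition~\ref{def-stable} for $Y\setminus Z$. With probability at least $p^\tau(1-p)^u\ge p^\tau e^{-2pu}$, all of $T$ and none of $Z$ is kept, and then $\Phi(R)=\Phi(Y\setminus Z)$. Distinct values of $\Phi(R)$ are disjoint events, which gives the count.

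(b) Split the draws into $2\tau$ equal blocks. For a set $B$ of $\tau$ blocks, let $Q_B$ be the part of $Q$ that lies in them. By stability, $\Phi(Q_B)=\Phi(Q)$ for some $B$, and this shape covers $Q$. For a fixed $B$, the other $t/2$ draws are independent of $\Phi(Q_B)$. If this shape misses more than $am$ points of $X_S$, those draws avoid all of the missed points with probability at most $e^{-at/2}$. There are at most $4^\tau$ choices of $B$.
\qed\end{proof}

\section{Two Key Lemmas for Handling Outliers}

Suppose we have found a ball that covers a large part $X_S$ of a sample $X$. We compute shapes $A_0,A_1,\dots$ from larger and larger random portions of $X_S$. The shape $A_j$ loses about $2^{-j}\gamma m$ points of $X_S$, and it comes from a list whose size has logarithm $O(\tau(j+1))$. A union bound at the last level would cost a factor $\log(1/\delta)$. Chaining does not apply directly either, since $A_j$ may cover many points outside $X_S$ and so be far from $A_{j+1}$. But if $A_j$ covers many such points, it is better than we need, and the gain pays for the union bound at level $j$. So either we can stop early, or chaining applies.

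\begin{algorithm}[ht]
\caption{Lifting}\label{alg-lift}
\begin{algorithmic}[1]
\REQUIRE $X=(x_1,\dots,x_m)$, $S\subseteq[m]$, a $\tau$-stable scheme $\G$, and $\gamma,\delta,\eta\in(0,1)$.
\STATE Let $K=\lceil\tau+\ln|\G|+\ln\frac8\eta\rceil$, $z=\gamma m$, $J=\lceil\log_2\frac8\delta\rceil$, $\alpha_j=(j+1)2^{-j}$ and $t_j=2^{j+1}K\lceil4/\gamma\rceil$.
\STATE Draw $t_J$ independent uniform indices from $[m]$.
\STATE For $j=0,\dots,J$, let $A_j=\G(Q_j)$, where $Q_j$ consists of those of the first $t_j$ drawn points whose indices lie in $S$.
\STATE If some $A_j$ misses at most $(1-\alpha_j)z$ points of $X$, return it. Otherwise return $A_J$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Lifting Lemma]\label{lem-lift}
There is an absolute constant $C_0\geq 3$ with the following property. Let $X$ consist of $m\ge C_0K/(\delta^2\gamma)$ independent samples from $\mu$. Let $S\subseteq[m]$ with $|S|\ge(1-\gamma)m$ be chosen in any way after seeing $X$. Then, with probability at least $1-\eta$, the output $A$ of Algorithm~\ref{alg-lift} satisfies $\mu(\bar A)\le(1+\delta)\gamma$.
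\end{lemma}

The second lemma finds the set $S$. A local search that adds and drops points reaches a good core-set of about $1/\epsilon$ points, but it takes many more than $1/\epsilon$ steps. Guessing an inlier at each step would cost a factor $1/\delta$ per step. Instead, we follow all guesses at once, and after each step we keep only a small family of representatives. In Algorithm~\ref{alg-color}, sets of indices are identified with the corresponding points.

\begin{algorithm}[ht]
\caption{Color-Coded Search}\label{alg-color}
\begin{algorithmic}[1]
\REQUIRE $X=(x_1,\dots,x_m)$, $\epsilon,\delta,\xi\in(0,1]$, and $z\ge1$ with $(1+\delta)z<m$.
\STATE Let $k=\lceil(1+\xi)(2+1/\epsilon)\rceil$, $R=2\lceil4k/\xi\rceil$, $u=\lceil16R/\delta\rceil$ and $\mathcal F=\{\emptyset\}$.
\FOR{$R$ rounds}
\STATE Draw a batch of $\lceil3m/(\delta z)\rceil$ independent uniform indices from $[m]$.
\STATE Let $\mathcal N$ consist of all sets $T\cup\{p\}$ and $(T\cup\{p\})\setminus\{q\}$ that have between $1$ and $k$ elements, where $T\in\mathcal F$, $p$ is in the batch, and $q\in T\cup\{p\}$.
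\STATE Do the following $3\cdot2^k$ times. Color the indices independently and uniformly with $2u$ colors. Group the members of $\mathcal N$ by their sets of colors, and add to $\mathcal F$ one member of largest radius from each group.
\ENDFOR
\STATE Return the smallest ball that has center $o(T)$ for a nonempty $T\in\mathcal F$ and misses at most $(1+\delta)z$ points of $X$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Color-Coded Search]\label{lem-color}
Suppose that a ball of radius $r$ misses at most $z$ points of $X$. Then, with probability at least $1/2$, Algorithm~\ref{alg-color} returns a ball of radius at most $(1+\epsilon)r$. Given the Gram matrix of $X$, it takes $(C/\delta)^{k+1}\poly(m)$ time, where $C$ depends only on $\xi$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem-lift}}

Every map of $\G$ is $K$-stable. We also have $e^{-K}\le|\G|e^{-K}\le\eta/8$ and $8K2^j\le\gamma t_j\le10K2^j$. We define three events, each of which fails with probability at most $\eta/8$.

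\textbf{Event 1.} {\em Every $A_j$ misses at most $\alpha_jz$ points of $X_S$, and $A_J$ misses at most $2^{-J}z$ of them.}

Condition on $X$ and $S$. By Lemma~\ref{lem-stable}(b) and a union bound over $\G$, the first claim fails at level $j$ with probability at most $|\G|4^Ke^{-4K(j+1)}\le\frac\eta8e^{-(j+1)}$. In the same way, the second claim fails with probability at most $\frac\eta8e^{-1}$. These bounds sum to less than $\eta/8$.

\textbf{Event 2.} {\em For every $j$, at most $u_j=20K2^j$ of the first $t_j$ indices lie outside $S$.}

Given $X$ and $S$, the expected number is at most $u_j/2$. By the Chernoff bound, level $j$ fails with probability at most $e^{-u_j/6}\le\frac\eta8e^{-(j+1)}$.

\textbf{Event 3.} Let $Y_j$ be the sequence of the first $t_j$ drawn points, and define
\[ \mathcal L_j=\{\Phi(Y_j\setminus Z):\ \Phi\in\G,\ |Z|\le u_j\}. \]
This list does not depend on $S$, and it contains $A_j$ if Event 2 holds. Lemma~\ref{lem-stable}(a) with $p=2^{-j-1}$ gives
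\[ |\mathcal L_j|\le|\G|\,2^{K(j+1)}e^{20K}\le e^{22K(j+1)}. \]
Let $\mathcal W_j$ consist of the complements of the members of $\mathcal L_j$ and, if $j\ge1$, of all sets $A\setminus A'$ and $A'\setminus A$ with $A\in\mathcal L_{j-1}$ and $A'\in\mathcal L_j$. Then $|\mathcal W_j|\le3e^{44K(j+1)}$.

Let $H\subseteq[m]$ be the set of indices that were never drawn, and let $h=|H|$. For a region $W$, put $N(W)=|\{i\in H:x_i\in W\}|$. Put $\Lambda_j=48K(j+1)$. Event 3 is that
\begin{equation}\label{eq-dev}
|h\mu(W)-N(W)|\le2\sqrt{N(W)\Lambda_j}+4\Lambda_j\qquad\text{for all $j$ and all }W\in\mathcal W_j .
\end{equation}
To bound its probability, condition on the drawn indices and on the points with these indices. This fixes $H$ and all the $\mathcal W_j$, while the points of $X_H$ remain independent samples from $\mu$. So $N=N(W)$ is binomial with mean $M=h\mu(W)$. By Bernstein's inequality, $|N-M|\le\sqrt{2M\Lambda_j}+\Lambda_j$ except with probability $2e^{-\Lambda_j}$. This inequality implies $\sqrt M\le\sqrt N+2\sqrt{\Lambda_j}$, and substituting back gives (\ref{eq-dev}). The total failure probability is at most $\sum_{j\geq0}6e^{-4K(j+1)}\le\eta/8$.

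\medskip
Assume that all three events hold, and let $\omega=2^{-J}/240$. We have $2^{-J}>\delta/16$ and $z\ge C_0K/\delta^2$. So, for large enough $C_0$, we have $\Lambda_j\le(j+1)\omega^2z$ and $t_J\le160K/(\delta\gamma)\le\delta m/4$. By (\ref{eq-dev}), every $W\in\mathcal W_j$ with $N(W)\le bz$ satisfies
\begin{equation}\label{eq-dev2}
|h\mu(W)-N(W)|\le\big(2\omega\sqrt{b(j+1)}+4\omega^2(j+1)\big)z .
\end{equation}

\textbf{Case 1: the output $A_j$ misses at most $(1-\alpha_j)z$ points of $X$.} Apply (\ref{eq-dev2}) to $\bar A_j$ with $b=1$. The right-hand side is at most $6\omega(j+1)z\le\alpha_jz$. Hence $h\mu(\bar A_j)\le z$.

\textbf{Case 2: every $A_j$ misses more than $(1-\alpha_j)z$ points of $X$.} At most $\alpha_jz$ of the missed points lie in $X_S$, and there are at most $z$ indices outside $S$. So $A_j$ covers at most $2\alpha_jz$ points with indices outside $S$. The set of indices covered by $A_j$ therefore differs from $S$ in at most $3\alpha_jz$ places. Since $\alpha_{j-1}\le2\alpha_j$, both $N(A_{j-1}\setminus A_j)$ and $N(A_j\setminus A_{j-1})$ are at most $9\alpha_jz$. Also $N(\bar A_0)\le2z\le9\alpha_0z$. Now write
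\[ \mathbf 1_{\bar A_J}=\mathbf 1_{\bar A_0}+\sum_{j=1}^J\big(\mathbf 1_{A_{j-1}\setminus A_j}-\mathbf 1_{A_j\setminus A_{j-1}}\big), \]
and apply (\ref{eq-dev2}) with $b=9\alpha_j$ to the terms of level $j$. Since $\omega\le2^{-j/2}$, each term contributes at most $10\omega(j+1)2^{-j/2}z$. As $\sum_{j\ge0}(j+1)2^{-j/2}<12$, we get
\[ h\mu(\bar A_J)\le N(\bar A_J)+240\,\omega z\le(1+2^{-J})z+2^{-J}z\le(1+\delta/4)z . \]

In both cases $h\ge(1-\delta/4)m$, so the output satisfies $\mu(\bar A)\le\frac{1+\delta/4}{1-\delta/4}\gamma\le(1+\delta)\gamma$. \qed

\subsection{Proof of Lemma~\ref{lem-color}}

Call an index an {\em inlier} if the given ball covers its point, and an {\em outlier} otherwise. A set is {\em clean} if it contains only inliers. Let $L=(1+\epsilon)r$. An inlier is {\em far} from a nonempty set $T$ if its distance to $o(T)$ exceeds $L$, and every inlier is far from $\emptyset$. A clean set is {\em good} if at most $\delta z$ inliers are far from it. The empty set is not good, because $m-z>\delta z$. It suffices to show that $\mathcal F$ acquires a good set.

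Let $g$ be as in Lemma~\ref{lem-gap}. (If $r=0$, put $g=1$; then every nonempty clean set is good.) Let $\psi$ be the maximum of $1/g(T)$ over the nonempty clean $T\in\mathcal F$, with $\psi=0$ if there is none. The value $\psi$ never decreases. By Lemma~\ref{lem-gap}(a) and the choice of $k$, every nonempty clean $T$ satisfies
\begin{equation}\label{eq-psi}
1/g(T)\le\frac{k}{2(1+\xi)} .
\end{equation}
Call a round {\em wasted} if the following three conditions hold: $\mathcal F$ has no good set at its start, at most $u$ outliers have been drawn up to and including this round, and the round raises $\psi$ by less than $\xi/8$. We claim that a round is wasted with probability at most $2e^{-3}<1/10$.

Suppose $\mathcal F$ has no good set at the start of the round. Let $T\in\mathcal F$ be a clean set attaining $\psi$, or let $T=\emptyset$ if $\psi=0$. Except with probability $e^{-3}$, the batch contains an inlier $p$ that is far from $T$. If $T=\emptyset$, let $T'=\{p\}$. Otherwise, Lemma~\ref{lem-gap}(b), followed by (c) if $|T|=k$, gives a clean $T'\in\mathcal N$ with
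\[ g(T')\le g(T)-\frac{g(T)^2}4+\frac1{k^2}\le g(T)-\frac{g(T)^2}{4}\Big(1-\frac1{(1+\xi)^2}\Big)\le g(T)-\frac{\xi\, g(T)^2}8 , \]
where the second inequality uses (\ref{eq-psi}). In both cases $1/g(T')\ge\psi+\xi/8$.

Suppose also that at most $u$ outliers have been drawn. In each coloring they use at most half of the colors, so the elements of $T'$ avoid these colors with probability at least $2^{-k}$. When this happens, the group of $T'$ contains only clean sets, because members of $\mathcal N$ consist of drawn indices. Its representative is then clean and has radius at least $Rad(T')$. All $3\cdot2^k$ colorings fail with probability at most $e^{-3}$. This proves the claim.

By Markov's inequality, more than $R/2$ rounds are wasted with probability at most $1/5$. The expected number of drawn outliers is at most $4R/\delta$, so it exceeds $u$ with probability at most $1/4$. Suppose that neither event occurs and that no good set is found. Then $\psi\ge\frac R2\cdot\frac\xi8\ge k/2$ at the end, which contradicts (\ref{eq-psi}). So the success probability is at least $1-\frac15-\frac14>\frac12$.

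Each coloring creates at most $(2eu/k)^k=(O(1/(\xi\delta)))^k$ groups, and there are $3R\cdot2^k$ colorings in total. This bounds $|\mathcal F|$. Since $|\mathcal N|=O(|\mathcal F|km/\delta)$, the time bound follows. \qed

\section{Sub-linear Time Algorithm of MEB with Outliers}

A {\em solver with ratio $1+\epsilon_1$} receives a sequence $X$ and parameters $z,\delta,\eta$. It returns either nothing or a shape that misses at most $(1+\delta)z$ points of $X$. With probability at least $1-\eta$, it returns a shape whose size is at most $1+\epsilon_1$ times that of the smallest shape missing at most $z$ points. We first show how to use any solver and give a simple one. Then we use Lemma~\ref{lem-color} to reduce the running time.

\subsection{A Basic Algorithm}

\begin{algorithm}[ht]
\caption{Sample, Solve and Lift}\label{alg-main}
\begin{algorithmic}[1]
\REQUIRE $P$, parameters $\gamma,\delta,\eta$, a solver, and a $\tau$-stable scheme $\G$.
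\STATE Let $\delta'=\delta/4$ and $K=\lceil\tau+\ln|\G|+\ln\frac{24}\eta\rceil$. Draw a sequence $X$ of $m=\lceil C_0K/(\delta'^2\gamma)\rceil$ independent uniform points from $P$.
\STATE Run the solver on $X$ with parameters $z=(1+\delta')\gamma m$, $\delta'$ and $\eta/3$. Let $S$ be the set of indices covered by its output, or $S=[m]$ if there is no output.
\STATE Run Algorithm~\ref{alg-lift} on $X$ and $S$ with parameters $(1+\delta')^2\gamma$, $\delta'$ and $\eta/3$, and return its output.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm-reduce}
If the solver has ratio $1+\epsilon_1$ and $\G$ is $(1+\epsilon_2)$-accurate, then Algorithm~\ref{alg-main} returns a $\big((1+\epsilon_1)(1+\epsilon_2),1+\delta\big)$-approximation with probability at least $1-\eta$.
\end{theorem}
\begin{proof}
By the Chernoff bound, an optimal ball for $P$ misses at most $z$ points of $X$, except with probability $e^{-\delta'^2\gamma m/3}\le\eta/3$. If so, and if the solver succeeds, then $X_S$ lies in a ball of radius $(1+\epsilon_1)r_{opt}$. The output is $\G(Q)$ for a sequence $Q$ of points of $X_S$, which gives the bound on the radius. We always have $|S|\ge(1-(1+\delta')^2\gamma)m$. By Lemma~\ref{lem-lift}, except with probability $\eta/3$, the output misses at most $(1+\delta')^3\gamma n\le(1+\delta)\gamma n$ points.
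\qed\end{proof}

\begin{lemma}\label{lem-simple}
A $(1+\epsilon)$-accurate $\tau$-stable scheme $\G$ gives a solver with ratio $1+\epsilon$. With $K_0=\lceil\tau+\ln|\G|\rceil$, the solver evaluates $2^{O(K_0)}\delta^{-\tau}\log\frac2\eta$ maps of $\G$, on sequences of length $O(K_0m/(\delta z))$.
\end{lemma}
\begin{proof}
We may assume $z<m$. In one trial, draw a sequence $Y$ of $2K_0\lceil4m/(\delta z)\rceil$ independent uniform points of $X$. Keep each with probability $\delta/2$, and list the values of all maps of $\G$ on the kept sequence. After all trials, return the smallest listed shape that misses at most $(1+\delta)z$ points.

Let $I$ be the set of points covered by an optimal shape for $(X,z)$. By Lemma~\ref{lem-stable}(b), the shape $\G(Y\cap I)$ misses more than $\delta z$ points of $I$ with probability at most $|\G|4^{K_0}e^{-4K_0}<1/4$. By Markov's inequality, $Y$ has more than $40K_0/\delta$ entries outside $I$ with probability at most $1/4$. If neither event occurs, then $\G(Y\cap I)$ is an acceptable answer, and by Lemma~\ref{lem-stable}(a) it is listed with probability at least $(\delta/2)^\tau e^{-40K_0}$. So $2^{O(K_0)}\delta^{-\tau}\log\frac2\eta$ trials suffice.
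\qed\end{proof}

\subsection{Improvement on Running Time}

\begin{theorem}\label{thm-main}
Fix $\xi\in(0,1]$. For all $d\geq1$ and $\gamma,\epsilon,\delta,\eta\in(0,1)$, a $(1+\epsilon,1+\delta)$-approximation for MEB with outliers can be computed with probability at least $1-\eta$ from
\[ m=O\Big(\frac{\min\{d,1/\epsilon\}+\log(1/\eta)}{\delta^2\gamma}\Big) \]
uniformly sampled points, in time $O(m^2d)+(C/\delta)^{\min\{d,\,(1+\xi)/\epsilon\}}\,\poly(m)$. The constant $C$ and the constant in $m$ depend only on $\xi$.
\end{theorem}
\begin{proof}
We run Algorithm~\ref{alg-main}. We first compute the Gram matrix of $X$ in $O(m^2d)$ time, and we store centers as convex combinations of $X$ until the end. Since $m\ge1/\delta^2$, additive constants in the exponent are absorbed by $\poly(m)$.

If $d\le(1+\xi)/\epsilon$, use the exact scheme both in Lemma~\ref{lem-simple} and for lifting. Then $\tau=d+1=O(\kappa)$, and the radius is even at most $r_{opt}$.

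Otherwise, let $\xi'=\xi/3$, $\epsilon_1=\epsilon/(1+\xi')$ and $\epsilon_2=\xi'\epsilon/4$. Then $(1+\epsilon_1)(1+\epsilon_2)\le1+\epsilon_1+2\epsilon_2\le1+\epsilon$. For lifting, use the greedy scheme with parameter $\epsilon_2$, so that $\tau=O(1/(\xi\epsilon))$. As the solver, take the best of $\lceil\log_2\frac3\eta\rceil$ runs of Algorithm~\ref{alg-color} with parameters $\epsilon_1,\delta',\xi'$. Its value of $k$ is at most $(1+\xi)/\epsilon+4$. The result follows from Theorem~\ref{thm-reduce} and Lemma~\ref{lem-color}.
\qed\end{proof}

\section{The Extension: MEX with Outliers}\label{sec-mex}

Ding~\cite{Ding20} introduced the {\em minimum enclosing ``x'' (MEX) with outliers} problem, in which balls are replaced by another family of shapes, each with a size. Definition~\ref{def-stable} and bi-criteria approximation make sense for any such family. The proofs of Lemmas~\ref{lem-stable}, \ref{lem-lift} and~\ref{lem-simple} and of Theorem~\ref{thm-reduce} use no property of balls. They therefore give the following result.

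\begin{theorem}\label{thm-mex}
Suppose that a family of shapes has a $(1+\epsilon)$-accurate $\tau$-stable scheme $\G$, and let $K_0=\lceil\tau+\ln|\G|\rceil$. Then a $((1+\epsilon)^2,1+\delta)$-approximation for MEX with outliers can be computed with probability at least $1-\eta$ from $O\big((K_0+\log\frac1\eta)/(\delta^2\gamma)\big)$ sampled points. The algorithm evaluates $2^{O(K_0)}\delta^{-\tau}\log\frac2\eta$ maps of $\G$ and tests the resulting shapes against the sample.
\end{theorem}

The remaining sections contain the lower bounds and the applications to $k$-center clustering and SVM.

\section{The Lower Bound of Sample Size for MEB with Outliers}\label{sec-lower}

\begin{theorem}\label{thm-lower}
Let $d\ge1$ and $\gamma,\epsilon,\delta\in(0,1)$, with $(1+16\delta)\gamma\le1$, and let $0<\eta\le1/3$. Suppose that, for all large $n$, an algorithm reads at most $q$ input points and returns a $(1+\epsilon,1+\delta)$-approximation with probability at least $1-\eta$. The positions read may be chosen adaptively. Then
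\[ q=\Omega\Big((1-\gamma)\,\frac{\min\{d,1/\epsilon\}+\log(1/\eta)}{\delta^2\gamma}\Big). \]
\end{theorem}
\begin{proof}
Let $k=1$, or let $2\le k\le\min\{d,1/(2\epsilon)\}$. Put $a=\gamma(1-\gamma)/2$ and $\Delta=8\delta\gamma\le(1-\gamma)/2$. For $\sigma\in\{\pm1\}^k$, define a distribution $\mu_\sigma$ as follows.
\begin{itemize}
\item For each $i\in[k]$, put mass $(a+\Delta)/k$ at $\sigma_ie_i$ and mass $a/k$ at $-\sigma_ie_i$.
\item Spread mass $\gamma-a$ evenly over {\em remote} locations $10e_1,20e_1,\dots$, using so many that each has mass less than $1-(1+\delta)\gamma$.
\item Put the remaining mass $1-\gamma-a-\Delta\ge0$ at the origin.
\end{itemize}
The input has $n$ points in these proportions, rounded down except at the origin, and it is listed in random order. As $n\to\infty$, the law of the first $q$ distinct entries read tends to $\mu_\sigma^{\otimes q}$, however the positions are chosen. We may therefore treat them as independent samples, with an error that vanishes in the limit.

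For $k\ge2$, the ball with center $\frac1k\sum_i\sigma_ie_i$ and radius $\sqrt{1-1/k}$ covers the origin and all the points $\sigma_ie_i$. For $k=1$, a ball of radius $1/2$ does so. This ball misses at most $\gamma n$ points. Since $(1+\epsilon)^2(1-2\epsilon)<1$, we get $(1+\epsilon)r_{opt}<1$ in both cases.

Consider a valid output. It covers at most one of $\pm e_i$ for each $i$. It covers no remote location, since it would then cover nothing else. If it misses $W$ of the locations $\sigma_ie_i$, it misses at least $(\gamma+\Delta W/k)n-O(1)$ points. So $W\le k/8$ when $n$ is large. Set $\hat\sigma_i=+1$ if the output covers $e_i$, and $\hat\sigma_i=-1$ otherwise. With probability at least $1-\eta$, the vectors $\hat\sigma$ and $\sigma$ differ in at most $k/8$ places. The expected number of differences is thus at most $\frac23\cdot\frac k8+\frac k3=\frac{5k}{12}$.

If $\sigma$ and $\sigma'$ differ in one place, then
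\[ \mathrm{KL}(\mu_\sigma\|\mu_{\sigma'})=\frac\Delta k\ln\Big(1+\frac\Delta a\Big)\le\frac{\Delta^2}{ak}. \]
Let $\sigma$ be uniformly random. By Pinsker's inequality, each $\hat\sigma_i$ is wrong with probability at least $\frac12\big(1-\sqrt{q\Delta^2/(2ak)}\big)$; this is Assouad's argument~\cite{Tsy}. Comparing with $5/12$ gives $q\ge ak/(18\Delta^2)$. The largest admissible $k$ is at least $\kappa/4$.

For $k=1$, a valid output determines $\sigma$. The Bretagnolle--Huber inequality~\cite{Tsy} then gives $2\eta\ge\frac12e^{-q\Delta^2/a}$, that is, $q\ge\frac a{\Delta^2}\ln\frac1{4\eta}$. Since $a/\Delta^2=(1-\gamma)/(128\delta^2\gamma)$, the two bounds prove the theorem.
\qed\end{proof}

\section{The Lower Bound of Running Time for MEB with Outliers}

The following lemma turns linear inequalities on the center into points.

\begin{lemma}\label{lem-gadget}
Let $u$ be a unit vector, $b>-1$ and $p=(1+b)u$. If $\langle u,y\rangle\ge b$, then $p\in\B(y,\sqrt{1+\|y\|^2})$. If $p\in\B(y,1+\epsilon')$, then $\langle u,y\rangle\ge b-\epsilon'$.
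\end{lemma}
\begin{proof}
In the first case, $\|p-y\|^2\le(1+b)^2-2b(1+b)+\|y\|^2\le1+\|y\|^2$. In the second, $1+b-\langle u,y\rangle=\langle u,p-y\rangle\le1+\epsilon'$.
\qed\end{proof}

We use the randomized versions of two standard hypotheses. ETH implies that no algorithm decides in $f(k)|V|^{o(k)}$ time whether a graph $(V,E)$ has an independent set of size $k$~\cite{CHKX}. Gap-ETH~\cite{Dinur,MR} asserts that there are constants $\zeta,s>0$ with the following property. No $O(2^{sM})$ time algorithm distinguishes satisfiable 3-CNF formulas with $M$ clauses from those in which every assignment violates more than $\zeta M$ clauses.

\begin{theorem}\label{thm-time}
Consider algorithms that return a $(1+\epsilon,1+\delta)$-approximation for MEB with outliers with probability at least $2/3$.

(a) Under ETH, no such algorithm runs in time $f(\epsilon)(1/\delta)^{o(1/\epsilon)}\poly(n,d)$ for a computable function $f$.

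(b) Under Gap-ETH, there are constants $c,\delta_0>0$ such that, for each fixed $\delta\le\delta_0$, no such algorithm runs in time $(1/\delta)^{c/\epsilon}\poly(n,d)$.
\end{theorem}
\begin{proof}
Let $(V,E)$ be a graph and $k$ an integer. We may assume $|V|>k$. Put $x=1/(4k)$ and $\epsilon=x/10$. In $\mathbb{R}^V$, create the point $(1+x)e_v$ for each vertex $v$, and the point $-(1-\frac45x)(\frac35e_v+\frac45e_w)$ for each edge $vw$, with its endpoints in any order. Choose $\gamma$ so that $\gamma n=|V|-k$.

Suppose $U$ is an independent set of size $k$, and let $y=x\sum_{v\in U}e_v$. By Lemma~\ref{lem-gadget}, the ball with center $y$ and radius $\sqrt{1+kx^2}\le1+x/8$ covers all edge points and the vertex points of $U$. Hence $(1+\epsilon)r_{opt}<1+x/4$.

Conversely, suppose $\B(y,1+\epsilon')$ covers the points of $v$, $w$ and $vw$. By Lemma~\ref{lem-gadget},
\[ \tfrac75(x-\epsilon')\le\tfrac35y_v+\tfrac45y_w\le\tfrac45x+\epsilon', \]
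so $\epsilon'\ge x/4$. Thus the points missed by a ball of radius less than $1+x/4$ give a vertex cover, after each missed edge is replaced by one of its endpoints. If the ball misses at most $(1+\delta)\gamma n$ points, the graph has an independent set of size at least $k-\delta|V|$.

Therefore an approximation algorithm with $\epsilon=1/(40k)$ distinguishes independence number at least $k$ from independence number less than $k-\delta|V|$. Taking $\delta=1/(2|V|)$ proves (a).

For (b), let $w=\lfloor\log_8(\zeta/(2\delta))\rfloor$. Choose $\delta_0$ so that $w\ge\frac16\log_2\frac1\delta\geq1$ for all $\delta\le\delta_0$. Split the $M\ge w$ clauses of a formula into $k=\lceil M/w\rceil$ groups of at most $w$ clauses, so that $kw\le2M$. As in~\cite{FGLSS}, create a vertex for each group and each assignment to its variables that satisfies it, and join inconsistent assignments by edges. Then $|V|\le8^wk$.

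A satisfying assignment gives an independent set of size $k$. An independent set of size at least $k-\delta|V|$ gives an assignment that violates at most $w\delta8^wk\le\zeta M$ clauses. So the supposed algorithm solves the gap problem in time $(1/\delta)^{40ck}\poly(M)\le2^{480cM}\poly(M)$. This is impossible for $c<s/480$.
\qed\end{proof}

\section{$k$-Center Clustering with Outliers}

Here a shape is a union of at most $k$ balls of equal radius, and its size is that radius.

\begin{theorem}\label{thm-kcenter}
(a) A $(1+\epsilon,1+\delta)$-approximation for $k$-center clustering with outliers can be computed with probability at least $1-\eta$ from
\[ m=O\Big(\frac{k\log(2k)/\epsilon+\log(1/\eta)}{\delta^2\gamma}\Big) \]
sampled points, in time $(2k/\delta)^{O(k/\epsilon)}\poly(m)\,d$.

(b) Let $k\ge2$, $\epsilon\le1/(6000\log_2k)$, $\gamma\le\epsilon^2/k^4$, $d\ge k/\epsilon$ and $\delta\in(0,1)$. Every algorithm that succeeds with probability $2/3$ for all large $n$ reads $\Omega(k\log k/(\epsilon\delta^2\gamma))$ points.
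\end{theorem}

\begin{proof}[of (a)]
Let $N=kN_\epsilon$. For each sequence $(j_1,\dots,j_s)\in[k]^s$ with $1\le s\le N$, define a map as follows. Start with empty sets $T_1,\dots,T_k$. In step $i$, insert into $T_{j_i}$ the first entry of $Q$ that is farthest from the current centers $o(T_j)$; in step $1$, use the first entry of $Q$. After $s$ steps, return the smallest equal balls around the current centers that cover $Q$. Each map is $(N+1)$-stable, and there are at most $(k+1)^N$ maps.

Fix an optimal clustering of $Q$, with radius $r$, and always choose $j_i$ to be the cluster of the selected point, as in~\cite{BHI}. While the farthest distance exceeds $(1+\epsilon)r$, each $T_j$ receives at most $N_\epsilon$ points, by (\ref{eq-N}) (or at most one point if $r=0$). So this distance is at most $(1+\epsilon)r$ after some $s\le N$ steps, and the scheme is $(1+\epsilon)$-accurate. Now apply Theorem~\ref{thm-mex} with $\epsilon/3$ in place of $\epsilon$.
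\qed\end{proof}

\begin{proof}[of (b)]
We hide about $1/\epsilon$ permutations of $[k]$ in the input. First assume $k=2^\ell$, and name the $k$ balls by the vectors $i\in\{\pm1\}^\ell$. Let $s=\lfloor1/(1000\epsilon)\rfloor\ge6\ell$, $b=1/(100s)$ and $M=sk\ell$. Take orthonormal vectors $f_i$ for $i\in\{\pm1\}^\ell$, $h_j$ for $j\in[\ell]$, and $e_{t,a}$ for $t\in[s]$ and $a\in[k]$.

\textbf{Test points.} Define $\alpha\geq3/5$ by $\alpha^2+(4/5)^2=(1+b)^2$. The $2M$ {\em test points} are
\[ p(t,a,j,\beta)=\alpha(e_{t,a}+\beta h_j)/\sqrt2,\qquad\beta=\pm1. \]
For each test point $p$ and each $i$, the vector $u_{i,p}=(p-\frac45f_i)/(1+b)$ is a unit vector.

Let $\pi=(\pi_1,\dots,\pi_s)$ be a tuple of bijections from $\{\pm1\}^\ell$ to $[k]$. Say that $\pi$ {\em assigns} $p(t,a,j,\beta)$ to $i$ if $a=\pi_t(i)$ and $\beta=i_j$. The set $\sigma_\pi$ of assigned points contains exactly one point for each $(t,a,j)$, and it determines $\pi$. So there are $(k!)^s\ge2^{M/2}$ such sets, each of size $M$.

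The {\em intended} ball $i$ has center $\frac45f_i+y_i$ and radius $\sqrt{1+\|y_i\|^2}$, where
\[ y_i=\frac{b(1+b)}{\sqrt2\,\alpha}\Big(\sum_te_{t,\pi_t(i)}+\sum_ji_jh_j\Big). \]
Then $\langle u_{i,p},y_i\rangle=b$ if $p$ is assigned to $i$, and $\langle u_{i,p},y_i\rangle\le b/2$ otherwise. By Lemma~\ref{lem-gadget}, applied with origin $\frac45f_i$, ball $i$ covers its assigned points. Also $\|y_i\|^2\le3sb^2=0.03b$, so $1+\epsilon$ times the intended radius is less than $1+b/8$.

\textbf{Guards.} Call a pair of test points $p,p'$, possibly equal, {\em forbidden} for $i$ if no $\pi$ assigns both to $i$. For each such pair let $v=u_{i,p}+u_{i,p'}$, and note that $3/2\le\|v\|\le2$. Add the {\em guard}
\[ \tfrac45f_i-\Big(1-\frac{3b}{2\|v\|}\Big)\frac v{\|v\|}. \]
For every $\pi$ we have $\langle v,y_i\rangle\le3b/2$, so by Lemma~\ref{lem-gadget} the intended ball $i$ covers this guard. Suppose a ball $\B(\frac45f_i+y,1+\epsilon')$ covers $p$, $p'$ and their guard, where $\epsilon'\geq0$. The same lemma gives $2b-2\epsilon'\le\langle v,y\rangle\le3b/2+2\epsilon'$, so $\epsilon'\ge b/8$.

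Every $i$ has a guard. Each guard of $i$ has $f_i$-coordinate greater than $3/2$, and its other $f$-coordinates are zero. So guards of different $i$ are more than $2.1$ apart. Suppose that $k$ balls of radius less than $1+b/8$ cover all guards. Then, for each $i$, one of the balls covers all guards of $i$ and no other guards. This ball covers no pair that is forbidden for $i$. For each $t$, the test points it covers must therefore have $\beta=i_j$ and share one value of $a$, so there are at most $\ell$ of them. Altogether, the $k$ balls cover a set $\Gamma$ of at most $M$ test points.

\textbf{The distribution.} Let $\mu_\pi$ give mass $(1+64\delta)\gamma/M$ to each point of $\sigma_\pi$, mass $\gamma/M$ to each other test point, and mass $3\gamma$ to each guard. There are at most $4kM^2$ guards, so the total is less than $1$ by the bound on $\gamma$. Put the rest on one fixed guard. As in Section~\ref{sec-lower}, we pass to a large input in random order and treat the $q$ points read as independent samples.

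The intended balls miss mass at most $\gamma$. So a valid output has radius less than $1+b/8$, and it covers all guards. Let $W=|\sigma_\pi\setminus\Gamma|$. Since $|\Gamma|\le M$, we have $|\Gamma\setminus\sigma_\pi|\le W$, and the missed mass is at least $\gamma+64\delta\gamma W/M$. Hence $W\le M/64$, and $\Gamma$ differs from $\sigma_\pi$ in at most $M/32$ of the $2M$ test points. At most $2^{2M\mathsf H(1/64)}\le2^{M/4}$ sets are this close to $\Gamma$, where $\mathsf H$ is the binary entropy.

Let $\pi$ be uniformly random. By Fano's inequality, the mutual information between $\pi$ and the sample is at least $\frac23\ln(2^{M/2}/2^{M/4})-\ln2$. This is $\Omega(M)$, because $M\ge12$. On the other hand, $\mathrm{KL}(\mu_\pi\|\mu_{\pi'})\le(64\delta)^2\gamma$ for all $\pi,\pi'$, so the mutual information is at most $(64\delta)^2\gamma q$. Thus $q=\Omega(M/(\delta^2\gamma))$.

If $k$ is not a power of two, use $2^\ell$ balls with $\ell=\lfloor\log_2k\rfloor$. Occupy each spare ball by one isolated remote point of mass $3\gamma$.
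\qed\end{proof}

\section{Support Vector Machine with Outliers}

In one-class SVM with outliers, a shape is a halfspace $\{x:\langle u,x\rangle\ge b\}$ with $\|u\|=1$, and we maximize the margin $b$. Its size is $1/b$ if $b>0$ and $\infty$ otherwise. Let $\rho>0$ be the optimal margin and $D$ the diameter of $P$. Suppose that a bound $E\ge\max\{1,D^2/\rho^2\}$ is given.

\begin{corollary}
A halfspace that has margin at least $(1-\epsilon)\rho$ and misses at most $(1+\delta)\gamma n$ points can be computed with probability at least $1-\eta$ from $O\big((E/\epsilon+\log\frac1\eta)/(\delta^2\gamma)\big)$ sampled points.
\end{corollary}
\begin{proof}
On a sequence $Q$, Gilbert's algorithm starts from the entry closest to the origin. In each step it selects an entry $p$ minimizing $\langle p,v\rangle$, where $v$ is the current iterate, and moves to the point of the segment $\overline{vp}$ closest to the origin. If $Q$ has diameter $D'$ and margin $\rho'>0$, then one of the first $O(1+D'^2/(\epsilon\rho'^2))$ iterates is the normal of a covering halfspace with margin at least $(1-\epsilon/5)\rho'$~\cite{GJ}.

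Run $N=O(E/\epsilon)$ steps, breaking ties by position, and return the best covering halfspace normal to an iterate. (If an iterate is zero, stop and return $\mathbb{R}^d$, with size $\infty$.) This map is $(N+1)$-stable. It is $(1+\epsilon/4)$-accurate on all sequences from $P$ with margin at least $\rho/2$. The proof of Theorem~\ref{thm-mex} uses accuracy only on such sequences, and $(1+\epsilon/4)^{-2}\ge1-\epsilon$.
\qed\end{proof}

\end{document}
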